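\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Test Sets for Forms of Higher Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when finitely many integers suffice to decide whether a polynomial of degree greater than two represents every positive integer. For even $d\geq 4$, we show that every finite set allowed by homogeneity is the set of exceptions of a positive definite form of degree $d$ in $d+6$ variables, while at least $d$ variables are necessary. Hence there is no analogue of the $290$ theorem even in bounded rank. We also answer a question of Maubach by showing that almost every squarefree integer is the only exception of some sum of squares of distinct squarefree monomials. In contrast, we prove that Bhargava's finiteness theorem holds for sums of $d$-th powers of integral linear forms.
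\end{abstract}
\maketitle

\section{Introduction}\label{introsection}

In 1770 Lagrange proved that four squares suffice to represent any positive integer, and Waring asserted that a bounded number of $d$-th powers would do the same. Hilbert confirmed this in 1909. For a polynomial $f$ with integer coefficients, let $E(f)$ denote the set of positive integers which are not values of $f$ at integer points. We call these integers the \emph{exceptions} of $f$, and we call $f$ \emph{universal} if it has none. All forms in this paper have integer coefficients, the \emph{rank} of a form is its number of variables, and $\N=\{1,2,\dots\}$.

For quadratic forms, universality can be read off from a few small integers. Conway and Schneeberger discovered this in 1993 for forms with an integer matrix (see \cite{Bhargava}), and Bhargava and Hanke treated the general case.

\begin{theorem*}[Bhargava--Hanke \cite{BhargavaHanke}]
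A positive definite quadratic form which represents $1,2,\dots,290$ is universal.
\end{theorem*}

Given a class of polynomials and a set $S\subseteq\N$, we say that $S_0\subseteq S$ is a \emph{test set for $S$} if every member of the class which represents all of $S_0$ represents all of $S$. Bhargava found that, for positive definite quadratic forms, every $S$ has a finite test set. Kim, Kim and Oh \cite{KimKimOh} extended this to representations of forms, and Chan and Oh \cite{ChanOh} extended it to totally real fields.

In higher degree the situation is different.

\begin{theorem*}[Kala--Prakash \cite{KalaPrakash}]
Let $d\geq 4$ be even. A finite set $A\subset\N$ equals $E(f)$ for some positive definite form $f$ of degree $d$ if and only if
\begin{equation}\label{admissible}
ab^d\in A\ \Longrightarrow\ a\in A\qquad\text{for all }a,b\in\N.
\end{equation}
\end{theorem*}

Thus $\N$ has no finite test set for the class of all positive definite forms of degree $d$, and one is led to ask which restrictions on the class restore finiteness. In this paper we settle this for three restrictions, on the shape, on the rank, and on the coefficients.

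Test sets for diagonal forms of higher degree were recently studied by Prakash \cite{Prakash}. We consider the larger class of \emph{power sums} $\ell_1^d+\dots+\ell_k^d$, where the $\ell_j$ are linear forms with integer coefficients. No bound is placed on $k$ or on the rank, and repeating the $\ell_j$ gives every diagonal form with positive coefficients.

\begin{theorem}\label{PowerThm}
Let $d\geq 2$ be even and let $S\subseteq\N$. Then $S$ has a finite test set for the class of power sums of degree $d$.
\end{theorem}

We turn to the rank. The number of variables in the construction of Kala and Prakash grows with the largest element of $A$, so their theorem leaves open whether forms of a given degree and rank have a finite test set. We show that a number of variables independent of $A$ is enough, and we determine this number up to an additive constant.

\begin{theorem}\label{RankThm}
Let $d\geq 4$ be even and let $A\subset\N$ be a finite set satisfying \eqref{admissible}. Then there is a positive definite form $f$ of degree $d$ in $d+6$ variables with $E(f)=A$. There is no such form in fewer than $d$ variables.
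\end{theorem}

Taking $A$ to have one element gives the following.

\begin{corollary}
Let $d\geq4$ be even. For positive definite forms of degree $d$ and rank $d+6$, a subset of $\N$ is a test set for $\N$ if and only if it contains every $d$-th power free positive integer. In particular, no finite set tests the universality of positive definite quartic forms in ten variables.
\end{corollary}

The forms in Theorem \ref{RankThm} have very large coefficients. At the other extreme are the \emph{monomial square forms} of Maubach \cite{Maubach}. These are the polynomials $M_1^2+\dots+M_k^2$, not necessarily homogeneous, in which the $M_i$ are distinct squarefree monomials other than $1$. Assuming a conjecture on the values of $x^2+4y^2+5z^2$, Maubach showed that $\{14,15,29,9591\}$ is a test set for $\N$ when $k=4$. He asked whether there is a finite test set when $k$ is unrestricted, expecting that there is not \cite[Problem 9]{Maubach}. We prove that every test set has positive lower density.

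\begin{theorem}\label{MonomialThm}
For all squarefree $n$ outside a set of density zero, there is a monomial square form $F$ with $E(F)=\{n\}$. Hence, for monomial square forms, every test set for $\N$ has lower density at least $6/\pi^2$.
\end{theorem}

\begin{remark}
Our proof of Theorem \ref{PowerThm} gives no bound for the elements of the test set. We also do not determine the least rank, between $d$ and $d+6$, for which the first assertion of Theorem \ref{RankThm} holds.
\end{remark}

We end the introduction with an example which will be needed later. Let
$$
C_h:=x_1^2+(x_1x_2)^2+\dots+(x_1x_2\cdots x_h)^2.
$$
Setting the first few variables equal to $1$ and the rest equal to $0$ shows that $C_h$ represents $1,\dots,h$. On the other hand, a positive value up to $X$ is determined by a tuple $(x_1,\dots,x_j)\in\N^j$ with $j\leq h$ and $x_1\cdots x_j\leq\sqrt X$. Weighting each tuple by $(\sqrt X/(x_1\cdots x_j))^{3/2}$, we obtain
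\begin{equation}\label{chaincount}
\#\{n\in\N: n\leq X,\ C_h\text{ represents }n\}\leq h\,\zeta(3/2)^hX^{3/4}.
\end{equation}
This simple example already rules out a finite test set in Maubach's question. The additional work in Theorem \ref{MonomialThm} lies in prescribing the exception.

\section{Existence of test sets for power sums}\label{PowerSection}

We will use the escalator tree of Bhargava \cite{Bhargava}. As in Kane's argument for sums of triangular numbers \cite{Kane}, a branch of the tree must end once only finitely many congruence classes and finitely many further integers remain to be covered. For power sums the variables cannot be separated, so the difficulty is to find a single modulus which works along an entire branch. The following lemma provides it.

\begin{lemma}\label{WaringLemma}
Let $d\geq2$ and let $a_1,a_2,\dots$ be an infinite sequence of positive integers. There exist $s,M\in\N$ with the following property. If $P_1,\dots,P_s\in\Z[x]$ have degree $d$, leading coefficients $a_1,\dots,a_s$, and constant terms $0$, then $P_1(x_1)+\dots+P_s(x_s)$ represents all sufficiently large multiples of $M$.
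\end{lemma}

Here the meaning of ``sufficiently large'' may depend on the $P_i$, but $s$ and $M$ may not.

\begin{proof}
We use two theorems of Hua. Write $e(z)=e^{2\pi iz}$ and
$$
A_N(q):=\sum_{\substack{b\bmod q\\ (b,q)=1}}e\left(-\frac{bN}{q}\right)\prod_{i=1}^s\left(\frac1q\sum_{x\bmod q}e\left(\frac{bP_i(x)}{q}\right)\right).
$$
The first theorem \cite{Hua} states that, for $s\geq2^d+1$, the number of solutions of $\sum P_i(x_i)=N$ in nonnegative integers is
\begin{equation}\label{huaformula}
\left(\kappa\,\mathfrak S(N)+o(1)\right)N^{s/d-1},\qquad \mathfrak S(N):=\sum_{q\geq1}A_N(q),
\end{equation}
where $\kappa>0$ is independent of $N$. The second (see \cite[Theorem 7.1]{Vaughan}) states that $\sum_{x\bmod q}e(P(x)/q)\ll_{d,\epsilon}q^{1-1/d+\epsilon}$ when $P\in\Z[x]$ has degree $d$, $P(0)=0$, and no prime factor of $q$ divides all coefficients of $P$.

The common divisor of $q$ and the coefficients of $bP_i$ divides $a_i$. After cancelling it, we see that the $i$-th factor in $A_N(q)$ is $O_d((q/a_i)^{-1/(d+1)})$. Assume $s\geq 3d+3$, apply this bound for $i\leq3d+3$, and bound the other factors by $1$. This gives
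$$
|A_N(q)|\leq Cq^{-2},
$$
where $C$ depends only on $d$ and $a_1,\dots,a_{3d+3}$. In particular, $C$ does not depend on $s$. As usual, we then have $\mathfrak S(N)=\prod_p\sigma_p(N)$, where
$$
\sigma_p(N)=\sum_{k\geq0}A_N(p^k)=\lim_{k\to\infty}\frac{\#\{x\in(\Z/p^k\Z)^s:\sum P_i(x_i)\equiv N\}}{p^{k(s-1)}}.
$$
Since $|\sigma_p(N)-1|\leq2Cp^{-2}$, there is a $p_0$ depending only on $C$ such that $\prod_{p>p_0}\sigma_p(N)\geq\frac12$. We fix $p_0$, and we are still free to increase $s$.

Let $p\leq p_0$. We claim that, if $s$ is large in terms of $p$ and $d$, then for any $P_1,\dots,P_s\in\Z_p[x]$ of degree $d$ with $P_i(0)=0$ there is an $x\in\Z_p^s$ such that $\sum P_i(x_i)=0$ and some $P_i'(x_i)$ is nonzero.

Choose $\gamma\geq1$ so that $1-p^\gamma$ is a $j$-th power in $\Z_p$ for every $j\leq d$. Let $c_ix^{j_i}$ be the lowest nonzero term of $P_i$. The groups $\Q_p^\times/(\Q_p^\times)^j$ are finite, so for large $s$ there are $j$, $c$, and a set $I$ of $p^\gamma$ indices such that $j_i=j$ and $c_i\in c\,(\Q_p^\times)^j$ for all $i\in I$. For $i\in I$ we may write $P_i(x)=c\,\psi_i(x)^j$ near $0$, where $\psi_i$ is a convergent power series with $\psi_i(0)=0$ and $\psi_i'(0)\neq0$. By the inverse function theorem, for every sufficiently small $z\neq0$ the polynomial $P_i$ takes the value $cz^j$ at a point of $\Z_p$ where $P_i'\neq0$. We may therefore give $p^\gamma-1$ of these polynomials the value $cz^j$ and the last one the value $(1-p^\gamma)cz^j$. Taking $x_i=0$ for $i\notin I$ proves the claim.

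Fix $s\geq\max(2^d+1,3d+3)$ so that the claim holds for every $p\leq p_0$. For such a prime and a given tuple $(P_1,\dots,P_s)$, we obtain $x\in\Z_p^s$, an index $l$, and an integer $\delta\geq0$ with
\begin{equation}\label{henselpoint}
\sum_i P_i(x_i)\equiv0\pmod{p^{2\delta+1}},\qquad v_p(P_l'(x_l))=\delta.
\end{equation}
These conditions persist under a small change of the coefficients. The tuples over $\Z_p$ with leading coefficients $a_1,\dots,a_s$ and constant terms $0$ form a compact set. Hence there is a $\delta_p$ such that each of them satisfies \eqref{henselpoint} for some $x$, $l$, and $\delta\leq\delta_p$.

Put $M:=\prod_{p\leq p_0}p^{2\delta_p+1}$ and suppose that $M\mid N$. If the variables other than the $l$-th are chosen congruent to those in \eqref{henselpoint} modulo $p^{2\delta_p+1}$, then Hensel's lemma solves $\sum P_i(x_i)=N$ for $x_l\in\Z_p$. Thus $\sigma_p(N)\geq p^{-(2\delta_p+1)(s-1)}$ for $p\leq p_0$. It follows that $\mathfrak S(N)$ is bounded away from zero on the multiples of $M$, and \eqref{huaformula} completes the proof.
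\end{proof}

For the rest of this section $d$ is even. Let $\Z^{(\infty)}$ be the group of integer sequences $v=(v(1),v(2),\dots)$ with finite support, and put $\varphi(v):=\sum_jv(j)^d$. The set of values of the power sum $\ell_1^d+\dots+\ell_k^d$ is $\varphi(\Lambda)$, where $\Lambda\subseteq\Z^k\subset\Z^{(\infty)}$ is the image of the integer points under $(\ell_1,\dots,\ell_k)$.

\begin{proposition}\label{StableProp}
Every subgroup $\Lambda$ of $\Z^{(\infty)}$ has a finitely generated subgroup $\Lambda'$ with $\varphi(\Lambda')=\varphi(\Lambda)$.
\end{proposition}

\begin{proof}
If $\Lambda$ has finite rank, then it is supported on finitely many coordinates and so is finitely generated. Otherwise, the projection of $\Lambda$ to any finite set of coordinates has a nonzero kernel. We may then choose nonzero vectors $w_1,w_2,\dots\in\Lambda$ with pairwise disjoint supports. Let $s$ and $M$ be given by Lemma \ref{WaringLemma} for $a_i=\varphi(w_i)$.

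Since the supports of the $w_i$ are disjoint, for every $v\in\Lambda$ we have
$$
\varphi\Big(v+\sum_{i=1}^sx_iw_i\Big)=\varphi(v)+\sum_{i=1}^sP_i(x_i),\qquad P_i(x):=\varphi(v+xw_i)-\varphi(v).
$$
The polynomial $P_i$ depends on $v$, but its degree is $d$, its leading coefficient is $a_i$, and its constant term is $0$. Therefore every large integer congruent to $\varphi(v)$ modulo $M$ is a value of $\varphi$ on $v+\Z w_1+\dots+\Z w_s$.

For each class modulo $M$ which meets $\varphi(\Lambda)$, choose one $v\in\Lambda$ with $\varphi(v)$ in that class. Together with $w_1,\dots,w_s$, these vectors generate a group on which $\varphi$ takes all but finitely many of the values in $\varphi(\Lambda)$. We obtain $\Lambda'$ by adding one generator for each remaining value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PowerThm}]
We build a tree whose nodes are finite sequences $(v_1,\dots,v_k)$ in $\Z^{(\infty)}$, all supported on the first $N_k:=\varphi(v_1)+\dots+\varphi(v_k)$ coordinates. The root is the empty sequence. A node is a leaf if $S\subseteq\varphi(\Z v_1+\dots+\Z v_k)$. Otherwise its \emph{truant} is the least $n\in S$ which is missed, and its children are the sequences $(v_1,\dots,v_k,v)$ such that $\varphi(v)=n$ and $v$ is supported on the first $N_k+n$ coordinates. Each node has finitely many children.

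If the tree were infinite, K\"onig's lemma would give an infinite branch $v_1,v_2,\dots$. Let $\Lambda$ be the group which these vectors generate. By Proposition \ref{StableProp}, we have $\varphi(\Lambda)=\varphi(\Z v_1+\dots+\Z v_k)$ for some $k$. This is impossible, because $\varphi(v_{k+1})$ is the truant of $(v_1,\dots,v_k)$. So the tree is finite, and the set $S_0\subseteq S$ of its truants is finite.

Suppose now that $\Lambda$ is a subgroup with $S_0\subseteq\varphi(\Lambda)$, and that it contains the vectors of a node $(v_1,\dots,v_k)$ with truant $n$. Choose $v\in\Lambda$ with $\varphi(v)=n$. This vector has at most $n$ nonzero coordinates. After a permutation of the coordinates beyond the $N_k$-th, which fixes $v_1,\dots,v_k$ and preserves $\varphi(\Lambda)$, the group $\Lambda$ therefore contains the vectors of a child of our node. Starting at the root, we reach a leaf after finitely many such steps. Hence $S\subseteq\varphi(\Lambda)$.
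\end{proof}

\section{Prescribing the exceptions in bounded rank}\label{RankSection}

We will first construct a cone $Z$ and a form $g$ which takes the desired values at the integer points of $Z$. We will then add a large multiple of a nonnegative form vanishing exactly on $Z$, so that the other integer points give only large values. Large added terms are also the basic tool in \cite{KalaPrakash}. To keep the rank bounded we borrow two devices from the theory of Diophantine sets (see \cite{Davis}), namely writing inequalities as sums of squares, and G\"odel's coding of finite data by the moduli $D\tau+1$.

Throughout this section $d\geq4$ is even, $A$ is a finite set satisfying \eqref{admissible}, and $B\in\N$ is an upper bound for $A$. Put
$$
c:=B+1,\qquad K:=11c^2d^2,\qquad H:=4d^2K^2.
$$
Large integers will be represented through their digits in a variable base.

\begin{lemma}\label{DigitLemma}
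There is an $N_0\in\N$ such that every integer $N\geq N_0$ can be written as
$$
N=ct^d+\sum_{i=0}^{d-2}a_it^i
$$
with integers $t,a_0,\dots,a_{d-2}$ for which $Kt^2-H-\sum a_i^2$ is a sum of three squares.
\end{lemma}

\begin{proof}
Let $N$ be large, and let $t$ be the positive even integer with $ct^d\leq N<c(t+2)^d$. Write $N-ct^d=\sum_{i=0}^{d-2}a_it^i$ with $0\leq a_i<t$ for $i\leq d-3$. Since $t$ is large,
$$
0\leq a_{d-2}\leq\frac{2cd(t+2)^{d-1}}{t^{d-2}}\leq3cdt.
$$
As $d\geq4$, both of the substitutions
$$
(a_0,a_1)\mapsto(a_0+t,a_1-1),\qquad (a_1,a_2)\mapsto(a_1+t,a_2-1)
$$
are available, and both preserve $\sum a_it^i$. The first changes the parity of $a_1$ alone, and the second changes the parity of $a_2$ alone. Using each at most once, we can make $\rho:=Kt^2-H-\sum a_i^2$ take three different values modulo $4$. We can therefore arrange that $\rho\equiv1$ or $2\pmod4$. After these substitutions we still have
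$$
\sum a_i^2\leq4(d-2)t^2+9c^2d^2t^2\leq10c^2d^2t^2,
$$
so $\rho\geq c^2d^2t^2-H>0$. By the three squares theorem, $\rho$ is a sum of three squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RankThm}]
A positive definite form of degree $d$ in $r$ variables is at most $X$ at only $O(X^{r/d})$ integer points. It therefore has infinitely many exceptions when $r<d$, which proves the second assertion.

For the first assertion, choose an integer $R>\max(N_0,B+1)$ and then an integer $D>B^2(RB)^R$. Put
$$
T:=\{1,\dots,R-1\}\setminus A,\qquad \Pi:=\prod_{\tau\in T}(D\tau+1).
$$
Our $d+6$ variables are
$$
x=(t,u,w,m,a_0,\dots,a_{d-2},s_1,s_2,s_3),
$$
and $|x|^2$ denotes the sum of their squares. Define
\begin{align*}
q_1&:=Kt^2-Hu^2+\Pi^2(2m-w)(Rw-m)-\sum_{i=0}^{d-2}a_i^2-\sum_{j=1}^3s_j^2,\\
q_2&:=(Dm+w)a_0-\Pi w^2,\\
g&:=ct^d+\sum_{i=0}^{d-2}a_it^iu^{d-1-i}+w^{d-1}m,\\
h&:=|x|^{d-4}\left(q_1^2+q_2^2+(t^2+u^2)(w^2+m^2)\right).
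\end{align*}
Since $d$ is even, $g$ and $h$ are forms of degree $d$ with integer coefficients, and $h\geq0$. Let $Z\subset\R^{d+6}$ be the zero set of $h$. Then $q_1=q_2=0$ on $Z$, and $Z=Z_1\cup Z_2$, where $Z_1$ is the part with $w=m=0$ and $Z_2$ is the part with $t=u=0$.

We first consider $Z_1$. Here $q_2$ vanishes identically, and $q_1=0$ reads
$$
Kt^2=Hu^2+\sum a_i^2+\sum s_j^2.
$$
At a nonzero point we thus have $t\neq0$, $|a_i|\leq\sqrt K|t|$, and $|u|\leq|t|/(2d\sqrt K)$. Each term $a_it^iu^{d-1-i}$ of $g$ contains at least one factor $u$, so it has absolute value at most $t^d/(2d)$. Therefore
$$
g\geq\left(c-\tfrac12\right)t^d>0.
$$
In particular, $g>B$ at every nonzero integer point of $Z_1$. Taking $u=1$ and applying Lemma \ref{DigitLemma}, we see that $g$ takes every integer value $N\geq N_0$ at such a point.

Next we consider $Z_2$. Here $g=w^{d-1}m$, and $q_1=0$ reads
\begin{equation}\label{secondcone}
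\Pi^2(2m-w)(Rw-m)=\sum a_i^2+\sum s_j^2.
\end{equation}
If $w=0$, then the left side is $-2\Pi^2m^2$, so all of the variables vanish. At a nonzero point we thus have $w\neq0$ and $\frac12\leq m/w\leq R$, so that $g\geq\frac12w^d>0$.

Every $\tau\in T$ is a value of $g$ at an integer point of $Z_2$. Indeed, take $w=1$, $m=\tau$, and $a_0=\Pi/(D\tau+1)$, so that $q_2=0$. The integer $\Pi^2(2\tau-1)(R-\tau)-a_0^2$ is nonnegative, so by Lagrange's theorem we may write it as $a_1^2+s_1^2+s_2^2+s_3^2$. Setting the other $a_i$ equal to $0$ gives \eqref{secondcone}.

On the other hand, suppose that $g=w^{d-1}m\in A$ at an integer point of $Z_2$. Replacing $x$ by $-x$ if necessary, we have $1\leq w,m\leq B$. Since $q_2=0$, the integer $Dm+w$ divides $\Pi w^2$. For each $\tau$ we have
$$
m(D\tau+1)\equiv m-\tau w\pmod{Dm+w}.
$$
Multiplying $\Pi w^2$ by $m^{|T|}$, we find that $Dm+w$ divides
$$
w^2\prod_{\tau\in T}(m-\tau w).
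$$
This integer has absolute value at most $B^2(RB)^R<D$, so it is zero. Hence $m=\tau w$ for some $\tau\in T$, and $\tau w^d=g\in A$. By \eqref{admissible} we get $\tau\in A$, contrary to the definition of $T$.

We have shown that $g>0$ on $Z\setminus\{0\}$, and that the set of values of $g$ at the nonzero integer points of $Z$ is exactly $\N\setminus A$. The set of unit vectors at which $g\leq0$ is compact and does not meet $Z$, so $h$ is bounded below on it by a positive constant. There is therefore a $C\in\N$ for which $g+Ch$ is positive definite. Put
$$
f:=g+(C+B)h.
$$
This form is positive definite and agrees with $g$ on $Z$. At an integer point outside $Z$ we have $h\geq1$, and hence $f>B$. Thus $E(f)=A$.
\end{proof}

\section{Prescribing the exception of a monomial square form}\label{MonomialSection}

In this section ``form'' means monomial square form, and we may assume that all variables take nonnegative values. For $m\geq3$, let
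$$
G_m:=\sum_{i=1}^m\prod_{j\neq i}x_j^2.
$$
We have $G_m(1,\dots,1)=m$. If some variable vanishes, then the value of $G_m$ is a square. Otherwise it is at least $m$. We begin by showing that the integers below $n$ can be handled one at a time.

\begin{lemma}\label{GlueLemma}
Let $n>1$ be squarefree. Suppose that for each $m$ with $1\leq m<n$ there is a form $F_m$ which represents $m$ but not $n$. Then there is a form $F$ with $E(F)=\{n\}$.
\end{lemma}

\begin{proof}
Put
$$
F_n:=G_{n+1}(x_1,\dots,x_{n+1})+(x_1\cdots x_{n+1})^2(y_1^2+y_2^2+y_3^2+y_4^2).
$$
By Lagrange's theorem, $F_n$ represents every integer greater than $n$. Each of its values is a square or is greater than $n$, so it does not represent $n$.

Write $F_1,\dots,F_n$ in disjoint sets of variables, and introduce further variables $z_1,\dots,z_n$. Let $Y_i$ be the product of $z_i$ and all variables of $F_i$, and put
$$
F:=\sum_{i=1}^nF_i\prod_{j\neq i}Y_j^2.
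$$
The monomials of the $i$-th summand are exactly those which do not involve $z_i$. Hence the monomials of $F$ are distinct, and $F$ is a form. Setting $z_i=0$ and all variables in $\prod_{j\neq i}Y_j$ equal to $1$ turns $F$ into $F_i$. Therefore $F$ represents every positive integer other than $n$.

If no variable vanishes, then $F$ is at least its number of monomials, which exceeds $n$. If some variable in $Y_i$ vanishes, then only the $i$-th summand can be nonzero, so the value of $F$ is a square times a value of $F_i$. Since $n$ is squarefree and is not a value of $F_i$, it is not a value of $F$.
\end{proof}

For most $m$ we will take $F_m=G_m$. When this fails, we will replace $G_m$ by a form built from a tree, and show that the two cannot fail together.

\begin{proof}[Proof of Theorem \ref{MonomialThm}]
Let $\nu(P)$ be the number of unordered factorizations of $P$ into factors greater than $1$. For $\sigma>1$ we have
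\begin{equation}\label{factorizations}
\sum_{P\geq1}\nu(P)P^{-\sigma}=\prod_{k\geq2}(1-k^{-\sigma})^{-1}<\infty.
\end{equation}
Fix integers $P_0\geq2$ and $h>2\log_2P_0$. Let $\mathcal B$ be the set of integers
$$
n=G_m(x)=\sum_{i=1}^m(P/x_i)^2
$$
with $m\geq3$, $x\in\N^m$, and $P:=x_1\cdots x_m>P_0$.

We first count the $n\leq X$ in $\mathcal B$. The $x_i$ which exceed $1$ give a factorization of $P$. Since the smallest $x_i$ is at most $P^{1/3}$, we have $n\geq P^{4/3}$, and so $P\leq X^{3/4}$. Each $x_i=1$ contributes $P^2$ to $n$, so the factorization determines $n$ modulo $P^2$, whatever $m$ is. Using \eqref{factorizations} with $\sigma=7/6$, we obtain
\begin{equation}\label{badcount}
\#(\mathcal B\cap[1,X])\leq\sum_{P_0<P\leq X^{3/4}}\nu(P)\left(\frac{X}{P^2}+1\right)\leq X\sum_{P>P_0}\frac{\nu(P)}{P^2}+O(X^{7/8}).
\end{equation}

Now let $n$ be squarefree and sufficiently large in terms of $P_0$ and $h$. Assume that $n\notin\mathcal B$ and that $n$ is not a value of $C_h$. We will verify the hypothesis of Lemma \ref{GlueLemma}. For $m\leq h$ we take $F_m=C_h$. For $h<m<n$ we take $F_m=G_m$, unless $G_m$ represents $n$.

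Suppose then that $n=G_m(x)$. No $x_i$ vanishes, because $n$ is not a square. The product $P$ of the $x_i$ satisfies $2\leq P\leq P_0$, because $n\neq m$ and $n\notin\mathcal B$. At most $\log_2P$ of the $x_i$ exceed $1$, so
\begin{equation}\label{firstdeficit}
n=P^2m-\Delta,\qquad 0<\Delta\leq P^2\log_2P_0.
\end{equation}
In particular $m\geq n/P_0^2$, so we may assume that $m\geq2^h-1$ and $m\geq2h\log_2n$.

Take the complete binary tree with $h$ levels, and attach $m-2^h+1$ further leaves to one vertex on level $h-1$. The resulting tree has $m$ vertices, and every path from the root to a leaf has $h$ vertices. Introduce a variable $z$ and a variable $y_\ell$ for each leaf $\ell$. For a vertex $v$, let $L(v)$ be the set of leaves whose path to the root contains $v$, and put
$$
M_v:=z\prod_{\ell\notin L(v)}y_\ell,\qquad F_m:=\sum_vM_v^2.
$$
Every vertex which is not a leaf has at least two children, so the sets $L(v)$ are distinct. Thus $F_m$ is a form, and it takes the value $m$ when all variables equal $1$.

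Assume for a contradiction that $F_m=n$ at some point. Clearly $z\neq0$. If some $y_\ell$ vanishes, then $M_v=0$ except at the $h$ vertices on the path from the root to $\ell$. Along this path each monomial divides the next, so $n$ is a value of $C_h$, which we have excluded. Hence all of the variables are positive. Let $Q$ be their product. For two distinct leaves $\ell$ and $\ell'$, the integer $Q$ divides $M_\ell M_{\ell'}$, and so $Q\leq M_\ell M_{\ell'}\leq n$.

Let $W$ be the set of vertices $v$ such that $y_\ell\geq2$ for some $\ell\in L(v)$. We have $M_v=Q$ for $v\notin W$ and $M_v\leq Q/2$ for $v\in W$. Moreover, $W$ is a union of at most $\log_2Q$ paths from the root to a leaf, so either $W$ is empty or $h\leq|W|\leq h\log_2Q$. It follows that $n=Q^2m-\Delta'$, where
\begin{equation}\label{seconddeficit}
\Delta'=0\qquad\text{or}\qquad\tfrac34hQ^2\leq\Delta'\leq hQ^2\log_2Q.
\end{equation}
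Since $h\log_2Q\leq h\log_2n\leq m/2$, we get $n\geq Q^2m/2$, and hence $Q^2\leq2P_0^2$. Therefore $\Delta$ and $\Delta'$ are bounded in terms of $P_0$ and $h$. But
$$
(P^2-Q^2)m=\Delta-\Delta',
$$
and $m\geq n/P_0^2$ is large. This forces $P=Q$ and $\Delta=\Delta'$. As $\log_2P_0<\frac34h$, the conditions \eqref{firstdeficit} and \eqref{seconddeficit} are then incompatible. So $F_m$ does not represent $n$, and Lemma \ref{GlueLemma} gives a form $F$ with $E(F)=\{n\}$.

By \eqref{chaincount} and \eqref{badcount}, the squarefree integers $n$ for which no such form exists have upper density at most $\sum_{P>P_0}\nu(P)P^{-2}$. This tends to $0$ as $P_0\to\infty$ by \eqref{factorizations}, which proves the first assertion. Finally, if $E(F)=\{n\}$, then $n$ lies in every test set for $\N$. The second assertion follows because the squarefree integers have density $6/\pi^2$.
\end{proof}

\end{document}
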